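# Nondegenerate linear pluri-Lagrangian systems all come from the star–triangle map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko and Suris classified the linear pluri-Lagrangian systems whose Lagrangians depend only on differences along diagonals, and left the general case open. We classify arbitrary quadratic Lagrangians, assuming only that both diagonals of each square are coupled. Up to rescaling the field and adding an exact form, every such system arises from a solution of the scalar star–triangle equation on the lattice of half the mesh. We also solve the Cauchy problem for the coefficients, explain the observed factorization of Lagrangians into linear forms, and classify the two-point and three-point systems.

## 1. Introduction

### 1.1. The problem

Let $K=\mathbb R$ or $\mathbb C$, and let $N\ge3$. *Squares* and *cubes* are the elementary 2-cells and 3-cells of $\mathbb Z^N$. For a field $u:\mathbb Z^N\to K$ we write $u_v$ for its value at $v$, and $\partial_v=\partial/\partial u_v$. On the square $\sigma^{ij}(n)=(n,n+e_i,n+e_i+e_j,n+e_j)$ we also write its values as $u,u_i,u_{ij},u_j$. If $v$ is a vertex of an oriented square, $v_+$ and $v_-$ denote the next and the previous vertex.

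A *2-form* $L$ assigns to each oriented square $\sigma$ a quadratic form $L_\sigma$ in the four values of $u$ on $\sigma$, with $L_{-\sigma}=-L_\sigma$. Its ten coefficients may depend arbitrarily on $\sigma$. For an oriented cube $C$ put
$$S_C=\sum_{\sigma\subset\partial C}L_\sigma .$$
Faces of $C$ always carry the boundary orientation. The equations $\partial_vS_C=0$ are the *corner equations*, and a field satisfying all of them is *pluriharmonic*.

Following [1, 4], which build on [10], we call $L$ *consistent* if $\operatorname{rank}S_C\le2$ for all $C$. We call $L$ *nondegenerate* if on every square the coefficients of $uu_{ij}$ and $u_iu_j$ are nonzero. For a nondegenerate consistent form the rank is exactly 2 (Lemma 2).

A *1-form* $B$ assigns quadratic forms $B_{vw}(u_v,u_w)=-B_{wv}$ to oriented edges, and $(dB)_\sigma=\sum_{v\in\sigma}B_{vv_+}$. Two 2-forms are *equivalent* if
$$L'(u)=L(gu)+dB(u)$$
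for a nowhere vanishing function $g$ and a 1-form $B$. Adding $dB$ changes no $S_C$, and equivalence preserves consistency and nondegeneracy.

### 1.2. Previous results

The main theorem of Bobenko and Suris [1] treats the forms
$$\tfrac12\alpha(u_{ij}-u)^2+\beta(u_{ij}-u)(u_i-u_j)+\tfrac12\gamma(u_i-u_j)^2.\tag{1}$$
Such a form is consistent if and only if
$$\lambda-\mu(-1)^{n_1+\dots+n_N}\beta+\nu(\beta^2-\alpha\gamma)=0\tag{2}$$
for a fixed nonzero triple $(\lambda,\mu,\nu)$, and the coefficients evolve by coupled star–triangle relations or their degenerations. The proof divides by $\alpha$ and inverts matrices of determinant $\gamma/\alpha$, so it concerns exactly the nondegenerate forms (1).

The same paper gives two further families: a three-point one, and one related to Q-nets with three parameters per square. It poses the general classification as an open problem and suggests that new 3D integrable systems may appear. It also notes, without explanation, that its Lagrangians factor into linear forms.

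Later, Bobenko and Suris [2] studied two-point forms $\frac12(bx^2+cy^2)-axy$, where $x,y$ are the values at the black vertices of a square. They classified the case $b=c$, obtaining a two-field star–triangle map, and reduced the case $bc=a^2$ to the ordinary map. King and Nijhoff [9] treated three-point forms with constant coefficients. I know of no classification beyond these special families.

### 1.3. New results

Colour the vertices of a cubic lattice alternately black and white. A *conductance* is a nowhere vanishing function $c$ on oriented squares with $c(-\sigma)=-c(\sigma)$. Label the black vertices of an oriented cube $0,1,2,3$, and let $c_{ab}$ be the conductance of the face containing $a$ and $b$. The *star–triangle equation* is
$$c_{01}+c_{02}+c_{03}\ne0,\qquad c_{ab}=-\frac{c_{0a}c_{0b}}{c_{01}+c_{02}+c_{03}}\quad(1\le a<b\le3).\tag{3}$$
It does not depend on the labelling (Section 2). Put $p^{ij}(n)=-1/c(\sigma^{ij}(n))$ for black $n$, and $p^{ij}(n)=c(\sigma^{ij}(n))$ for white $n$. Then (3) takes the usual form
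$$p^{ij}(n+e_k)=-\frac{p^{ij}}{p^{ij}p^{jk}+p^{jk}p^{ki}+p^{ki}p^{ij}}(n),\tag{4}$$
a form of Miwa's discrete BKP equation [8].

Now consider $(\frac12\mathbb Z)^N$. Its vertices are the centres of the cells of $\mathbb Z^N$, and we colour black the centres of even-dimensional cells. Each cube of $\mathbb Z^N$ is cut into eight *small cubes*. Each oriented square $\sigma$ is cut into four *quarters* $(\sigma,v)$, one at each vertex $v$.

A *star–triangle field* is a conductance on the faces of these small cubes which satisfies (3) on each small cube, and for which
$$s_\sigma:=\sum_{v\in\sigma}c(\sigma,v)\ne0\quad\text{for every square }\sigma.$$
For $N=3$ it is defined on all of $(\frac12\mathbb Z)^3$. In general it is defined on the subdivided 3-skeleton of $\mathbb Z^N$. Put
$$L^c_\sigma(u)=\sum_{v\in\sigma}c(\sigma,v)u_v^2-\frac1{s_\sigma}\Big(\sum_{v\in\sigma}c(\sigma,v)u_v\Big)^2.\tag{5}$$

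**Theorem A (classification).** *A 2-form on $\mathbb Z^N$ is nondegenerate and consistent if and only if it is equivalent to $L^c$ for some star–triangle field $c$.*

This removes the ansatz (1), with no further genericity assumption. It shows that no 3D system other than the star–triangle map is needed to describe the coefficients.

Let $\Pi$ be the union of the coordinate 2-planes through the origin. By a *hypersurface* in the space of 2-forms on $\Pi$ we mean the zero set of a nonzero polynomial in finitely many coefficients. By Baire's theorem, the complement of countably many hypersurfaces is dense.

**Theorem B (Cauchy problem).**

1. *Two nondegenerate consistent 2-forms that agree on $\Pi$ are equivalent.*
2. *Let $K=\mathbb C$. Every 2-form on $\Pi$ outside a countable union of hypersurfaces extends to a nondegenerate consistent 2-form on $\mathbb Z^N$. Outside one more hypersurface, the extension is not equivalent to any form (1).*

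Thus the constraint (2) has no analogue for general Lagrangians.

**Theorem C (factorization).** *Let $L$ be nondegenerate and consistent.*

1. *There is a 1-form $B$ such that every $(L-dB)_\sigma$ has rank at most 2, and hence is a product of two linear forms over $\mathbb C$.*
2. *$L$ is equivalent to a form (1) if and only if it has two pluriharmonic functions whose supports are exactly the even and the odd vertices, respectively.*

Two degenerate classes occur in the works cited above. A *two-point form* depends only on the black vertices of each square, for the alternating colouring of $\mathbb Z^N$, and has nonzero mixed coefficients. For these forms the minimal possible rank of $S_C$ is one, and rank one is the appropriate consistency condition. A *three-point form* is
$$L^{ij}=A^i(u,u_i)-A^j(u,u_j)+\Lambda^{ij}(u_i,u_j),\tag{6}$$
where $A^i$ is attached to the edge $(n,n+e_i)$, and all $A^i$ and $\Lambda^{ij}$ have nonzero mixed coefficients.

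Index the coordinates of $\mathbb Z^{N+1}$ by $0,\dots,N$ and call their sum the *level*. Put $\hat n=(-\sum n_i,n_1,\dots,n_N)$.

**Theorem D.**

1. *A two-point form has all $S_C$ of rank one if and only if it is equivalent to $c(\sigma)(u_v-u_w)^2$, where $vw$ is the black diagonal of $\sigma$ and $c$ solves (3) on $\mathbb Z^N$.*
2. *A three-point form is consistent if and only if it is equivalent to*
$$p^{0i}(\hat n)(u-u_i)^2+p^{ij}(\hat n)(u_i-u_j)^2+p^{j0}(\hat n)(u_j-u)^2,\tag{7}$$
*where $p^{\alpha\beta}=-p^{\beta\alpha}\neq0$ solves (4) on all cubes of $\mathbb Z^{N+1}$ based at level $0$.*

Forms that degenerate in other patterns are not classified here.

The idea of replacing a quadratic form by a planar network comes from the theory of electrical networks [5]. Deriving self-adjoint schemes from sublattices of the discrete Moutard equation is due to [6, 7], for five- and seven-point schemes. Lemma 5 is a version of the classical Doob transform. The only result on integrable systems that we quote is the multidimensional consistency of (4), and it is used only for Theorem B(2).

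## 2. One cube

Let $F(u,z)$ be a quadratic form such that $F(0,z)$ has full rank in $k$ variables $z$. *Eliminating* $z$ means passing to the critical value $F^\flat(u)$ with respect to $z$. Completing squares gives
$$\operatorname{rank}F=k+\operatorname{rank}F^\flat.$$
If $s=\sum c_a\ne0$, eliminating $z$ from the star $\sum_a c_a(u_a-z)^2$ gives
$$\sum_a c_au_a^2-\frac1s\Big(\sum_a c_au_a\Big)^2=\sum_{a<b}\frac{c_ac_b}{s}(u_a-u_b)^2.\tag{8}$$
In particular, $L^c$ is nondegenerate.

A symmetric matrix of rank one with nonzero off-diagonal entries has nonzero diagonal entries. Eliminating $u_0$ therefore shows that (3) holds if and only if $\sum_{0\le a<b\le3}c_{ab}(u_a-u_b)^2$ has rank one. So (3) is independent of the labelling and invariant under colour-preserving reflections. We will use the standard constant solution of (4),
$$p^{ij}=\frac{i+j}{i-j},\qquad\text{for which}\quad p^{ij}p^{jk}+p^{jk}p^{ki}+p^{ki}p^{ij}=-1.\tag{9}$$

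**Proposition 1.** *Let $c$ be a conductance on the 24 quarters in $\partial C$. Suppose that all $s_\sigma$ and all corner sums*
$$D_{C,v}=\sum_{\sigma\subset\partial C,\ \sigma\ni v}c(\sigma,v)$$
*are nonzero. Then the form $S_C$ of $L^c$ has rank at most 2 if and only if $c$ extends to a solution of (3) on the eight small cubes of $C$.*

*Proof.* Introduce a variable $z_\sigma$ for each face, and consider the form in 14 variables
$$E(u,z)=\sum_{\sigma\subset\partial C}\ \sum_{v\in\sigma}c(\sigma,v)(u_v-z_\sigma)^2 .$$
By (8), eliminating the six $z_\sigma$ gives $S_C$. Eliminating the eight $u_v$ instead gives
$$R(z)=\sum_{vw=\sigma\cap\tau}\left(\frac{c(\sigma,v)c(\tau,v)}{D_{C,v}}+\frac{c(\sigma,w)c(\tau,w)}{D_{C,w}}\right)(z_\sigma-z_\tau)^2,$$
a sum over the twelve edges of $C$. Hence
$$6+\operatorname{rank}S_C=\operatorname{rank}E=8+\operatorname{rank}R .$$
So $\operatorname{rank}S_C\le2$ if and only if all twelve brackets vanish.

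The black vertices of the small cube at $v$ are $v$ and three face centres. Equation (3), with $v$ as the vertex $0$, prescribes nonzero conductances on the three faces of this small cube that are interior to $C$. For an edge $vw=\sigma\cap\tau$, the small cubes at $v$ and $w$ share the interior face containing the centres of $\sigma$ and $\tau$, and they induce opposite orientations on it. Their two prescriptions therefore agree exactly when the bracket for $vw$ vanishes. ∎

This proves the "if" part of Theorem A. For the converse we must bring an arbitrary form to the shape (5), simultaneously on all squares. We write $(S_{vw})$ and $(h^\sigma_{vw})$ for the symmetric matrices of $S_C$ and $L_\sigma$.

**Lemma 2.** *Let $L$ be nondegenerate and consistent. Then $S_C$ has rank 2, and the rows belonging to the ends of any edge are independent. Arbitrary values of $u$ at the six vertices outside an edge extend to a solution of all eight corner equations.*

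*Proof.* Let $\bar v$ be the vertex opposite to $v$. No face contains both, so $S_{v\bar v}=0$. If $vw$ is an edge, then $v\bar w$ and $w\bar v$ are face diagonals, so $S_{v\bar w}S_{w\bar v}\ne0$. Thus the minor with rows $v,w$ and columns $\bar v,\bar w$ is nonzero. The corner equations at $v,w$ therefore imply the others, and they can be solved for $u_{\bar v},u_{\bar w}$. ∎

## 3. Existence of pluriharmonic functions

Let $L$ be a 2-form on a subcomplex $X\subset\mathbb Z^N$. A *solution on $X$* is a field $u$, together with numbers $\pi(v,w)$ for all oriented edges $vw$ of $X$, such that
$$\partial_vL_\sigma(u)=\pi(v,v_+)-\pi(v,v_-)\qquad(v\in\sigma\subset X).\tag{10}$$
No relation between $\pi(v,w)$ and $\pi(w,v)$ is imposed. We repeatedly use the following observation.

**(O)** *The sum of the three equations (10) at a vertex of a cube is the corner equation at that vertex.*

So the field of any solution is pluriharmonic. Conversely, let $u$ be pluriharmonic on $\mathbb Z^N$. Then $\sigma\mapsto\partial_vL_\sigma(u)$ is a closed 1-cochain on the link of $v$. This link is a sphere of dimension $N-1\ge2$, so the cochain is exact and $\pi$ exists.

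Let $Y\subset X$ be a connected, simply connected subcomplex lying in a hyperplane $n_i=\text{const}$. Let $e=\pm e_i$, write $v'=v+e$, and let $P=Y+[0,1]e$ be the prism over $Y$. Assume $X\cap P=Y$. Each edge $vw$ of $Y$ gives a *vertical* square $\sigma=(v,w,w',v')$, whose equations (10) at $v$ and $w$ are
$$\partial_vL_\sigma=\pi(v,w)-\pi(v,v'),\qquad \partial_wL_\sigma=\pi(w,w')-\pi(w,v).\tag{11}$$

**Lemma 3.** *Let $L$ be nondegenerate and consistent on $X\cup P$, and fix a solution on $X$. Regard (11) as equations for the pairs $\xi_v=(u_{v'},\pi(v,v'))$, $v\in Y$.*

*(a) For any $v_0\in Y$, each value $\xi_{v_0}\in K^2$ extends to a unique family $(\xi_v)$ satisfying (11).*

*(b) Each such family comes from an extension of the given solution to $X\cup P$.*

*Proof.* (a) Given $\xi_v$, the first equation in (11) determines $u_{w'}$, because $vw'$ is a diagonal. The second then determines $\pi(w,w')$. The same holds with $v$ and $w$ exchanged. So each edge of $Y$ defines an affine bijection $\xi_v\mapsto\xi_w$. Since $Y$ is simply connected, it suffices to show that the composition around each square $\rho\subset Y$ is the identity.

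Take an edge $vw$ of $\rho$ and any $\xi_v$, and compute $u_{w'}$. By Lemma 2, we can choose $u$ at the two remaining top vertices of the cube over $\rho$ so that all its corner equations hold. At each vertex $y$ of $\rho$, equation (10) holds for $\rho$. By (O), the two vertical faces at $y$ therefore prescribe the same value of $\pi(y,y')$. We obtain four pairs $\xi_y$, including the given $\xi_v$, that satisfy (11) on all four edges of $\rho$. So the composition fixes $\xi_v$.

(b) By (O), the corner equations hold at the bottom vertices of each cube of $P$. By Lemma 2 they hold at all its vertices. Put $\pi(v',v)=0$, and define $\pi(v',w')$ by equation (10) at $v'$ for the vertical square over $vw$. The equations for the top squares follow from (O). ∎

For $m\geq 1$ put $Q_m=[-m,m]^N$ and $\Pi_m=\Pi\cap Q_m$. The complex $\Pi_m$ has no cubes, so every 2-form on it is consistent.

**Corollary 4.** *Let $L$ be nondegenerate and consistent on $X=\mathbb Z^N$ or $X=\Pi_m$. Any values of $u$ on one square are attained by a solution on $X$.*

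*Proof.* On one square, (10) can be solved for $\pi$. Both complexes can be built from any of their squares by attaching prisms as in Lemma 3. For $\mathbb Z^N$, enlarge a box one layer at a time. For $\Pi_m$, first build the plane containing the given square. Then add the other directions one at a time, attaching prisms over the union of the axes already present and over its translates. These bases are trees. ∎

We also use the following consequence of Baire's theorem.

**(G)** *Let $V$ be a closed linear subspace of a countable product of copies of $K$. Take countably many polynomials, each in finitely many coordinates and not identically zero on $V$. Then at some point of $V$ none of them vanishes.*

Indeed, $V$ is completely metrizable, and each zero set is closed and nowhere dense. The solutions on $X$ form such a space $V$.

**Lemma 5.** *Let $L$ be any 2-form having a solution $(\psi,\pi)$ with $\psi$ nowhere zero. Then $L$ is equivalent to*
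$$-\sum_{\{v,w\}\subset\sigma}h^\sigma_{vw}\psi_v\psi_w(u_v-u_w)^2 .$$
*The equivalence uses $g=\psi$ and a 1-form without mixed terms.*

*Proof.* For any 1-form $B$,
$$\partial_v(dB)_\sigma=\partial_vB_{vv_+}-\partial_vB_{vv_-}.\tag{12}$$
Take
$$B_{vw}=\frac{\pi(v,w)}{2\psi_v}u_v^2-\frac{\pi(w,v)}{2\psi_w}u_w^2.$$
By (10) and (12), $\psi$ lies in the kernel of every $(L-dB)_\sigma$. After the substitution $u\mapsto\psi u$, the kernel contains the constants and the off-diagonal entries are $h^\sigma_{vw}\psi_v\psi_w$. These two properties determine the form. ∎

## 4. Proof of Theorem A

**Proposition 6.** *Let $L$ be nondegenerate and consistent on $X=\mathbb Z^N$ or $X=\Pi_m$. Then $L$ is equivalent to $L^c$, where $c$ is a conductance on the quarters of $X$ with all $s_\sigma\ne0$ and all $D_{C,v}\ne0$.*

*Proof.* **Step 1: adjusting the edge coefficients.** A *wall* is a hyperplane $n_i=k+\frac12$, $k\in\mathbb Z$, that meets $X$. Each edge crosses exactly one wall. The cells crossing a wall $H$ form a prism over a complex $Y$, which is a copy of $\mathbb Z^{N-1}$ or a tree.

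Apply Lemma 3(a) to this prism, starting from the zero solution on $Y$. We get a two-dimensional vector space $W_H$ of families $\xi_v=(a_{vv'},b_{vv'})$. For each edge $vv'$ crossing $H$, the pair $(a_{vv'},b_{vv'})$ is a system of linear coordinates on $W_H$. Equations (11) read
$$2(h_{vv'}a_{vv'}+h_{vw'}a_{ww'})=-b_{vv'},\qquad 2(h_{wv'}a_{vv'}+h_{ww'}a_{ww'})=b_{ww'}.$$

Choose an element of $\prod_HW_H$ with all $a_{vv'}\ne0$, and put
$$t_{vv'}=\frac{b_{vv'}}{2a_{vv'}},\qquad B_{vv'}=2t_{vv'}u_vu_{v'},\qquad \tilde L=L-dB .$$
Only the matrix entries belonging to edges change. In the square $(v,w,w',v')$ we have $\tilde h_{vv'}=h_{vv'}+t_{vv'}$ and $\tilde h_{ww'}=h_{ww'}-t_{ww'}$. The two equations above become
$$\begin{pmatrix}\tilde h_{vv'}&\tilde h_{vw'}\\ \tilde h_{wv'}&\tilde h_{ww'}\end{pmatrix}\begin{pmatrix}a_{vv'}\\ a_{ww'}\end{pmatrix}=0,$$
so this matrix is singular. Every square crosses two walls. Numbering its vertices cyclically, we obtain
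$$\tilde h_{01}\tilde h_{23}=\tilde h_{03}\tilde h_{12}=\tilde h_{02}\tilde h_{13}\ne0.\tag{13}$$

**Step 2: the corner sums.** For a nondegenerate 2-form and a vertex $v$ of a cube $C$, define
$$\Delta_{C,v}=S_{vv}-\sum_{\sigma\subset\partial C,\ \sigma\ni v}\frac{h^\sigma_{vv_+}h^\sigma_{vv_-}}{h^\sigma_{v_+v_-}} .$$
Rescaling the field multiplies this number by $g_v^2$. Adding the differential of a 1-form without mixed terms leaves it unchanged. For $L^c$ it equals $D_{C,v}$, by (5).

For $\tilde L$, it is a polynomial in the three numbers $t$ on the edges of $C$ at $v$. It has degree one in each of them, and the product of any two occurs with coefficient $\pm1/h^\sigma_{v_+v_-}\ne0$. The three edges cross three different walls. Multiplying by the three corresponding numbers $a$ therefore gives a nonzero polynomial on $\prod_HW_H$. By (G), the choice in Step 1 can be made so that all $a_{vv'}$ and all $\Delta_{C,v}(\tilde L)$ are nonzero.

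**Step 3: the star form.** By (13), on each square there are nonzero $\kappa,y_v\in K$ with
$$\tilde h_{vw}=-\kappa y_vy_w\qquad(v\ne w).$$
Explicitly, take $\kappa=-\tilde h_{01}\tilde h_{02}/\tilde h_{12}$, $y_0=1$, and $y_a=-\tilde h_{0a}/\kappa$ for $a=1,2,3$. Put $\ell_\sigma(u)=\sum_v y_vu_v$.

By Corollary 4 and (G), $\tilde L$ has a solution $(\psi,\pi)$ with all $\psi_v\ne0$ and all $\ell_\sigma(\psi)\ne0$. Define
$$c(\sigma,v)=\kappa\,y_v\psi_v\,\ell_\sigma(\psi)\neq 0.$$
This changes sign with the orientation of $\sigma$. Moreover $s_\sigma=\kappa\,\ell_\sigma(\psi)^2\ne0$, and for $v\neq w$,
$$\frac{c(\sigma,v)c(\sigma,w)}{s_\sigma}=-\tilde h_{vw}\psi_v\psi_w .$$
By Lemma 5 and (8), $\tilde L$ is equivalent to $L^c$. By Step 2, $D_{C,v}=\psi_v^2\,\Delta_{C,v}(\tilde L)\ne0$. ∎

Now let $L$ be nondegenerate and consistent on $\mathbb Z^N$, and take $c$ from Proposition 6. The form $L^c$ is consistent, so Proposition 1 extends $c$ to the interior of each cube. Distinct cubes have disjoint interiors, so these extensions together form a star–triangle field. This proves Theorem A. ∎

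## 5. Proof of Theorem B

### Uniqueness

We prove part 1 both on $\mathbb Z^N$ and on $Q_m$, with an equivalence satisfying $g=1$ and $B=0$ on the coordinate planes.

First consider one cube, with a vertex $0$, its neighbours $1,2,3$, and opposite vertices $\bar0,\dots,\bar3$. We claim that *the Lagrangians on the three faces at $0$ determine $S_C$ up to rescaling $u_{\bar0}$.*

By Lemma 2 we can write $S_{vw}=\langle x_v,x_w\rangle$, with vectors $x_v$ in a plane carrying a nondegenerate symmetric bilinear form. The vectors at the ends of any edge form a basis. The three faces determine all $S_{0v}$, and also $S_{12},S_{13},S_{23}$.

The minor with rows $0,1,2$ and columns $0,1,3$ vanishes. Its only unknown entry is $S_{11}$. The cofactor of this entry is the determinant of the pairing between the bases $(x_0,x_2)$ and $(x_0,x_3)$, which is nonzero. Hence $S_{11}$ is determined, and likewise $S_{22}$ and $S_{33}$. This fixes $x_0,\dots,x_3$ up to isometry.

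For $a=1,2,3$, the vector $x_{\bar a}$ is then fixed by $\langle x_{\bar a},x_0\rangle=S_{0\bar a}$ and $\langle x_{\bar a},x_a\rangle=0$. Finally, $x_{\bar0}$ is nonzero and orthogonal to $x_0$, so it is fixed up to a nonzero factor. This proves the claim.

Let $L,L'$ agree on $\Pi$. Call the vertex of a cell with the largest $\ell^1$-norm its *top*. A cell lies in $\Pi$ exactly when its top has at most two nonzero coordinates. We go through the other vertices $n$ in order of nondecreasing norm, and make $L'$ agree with $L$ on the squares with top $n$.

Suppose $n$ has $r\ge3$ nonzero coordinates. The cells with top $n$ are spanned by subsets of the $r$ edges leading from $n$ towards the origin. For a cube $C$ with top $n$, the two forms already agree on the three faces not containing $n$. By the claim, $S'_C$ is obtained from $S_C$ by multiplying $u_n$ by some $\lambda_C\neq0$. This factor can be read off from the diagonal through $n$ in any face of $C$ at $n$. The cubes with top $n$ are connected through such faces, so all $\lambda_C$ coincide. After rescaling $u_n$, we have $S'_C=S_C$ for all of them.

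Label the $r$ edges by letters $a,b,\dots$. Let $\delta^{ab}(u_n,u_a,u_b,u_{ab})=-\delta^{ba}$ be the value of $L'-L$ on the square spanned by $a$ and $b$. For distinct $a,b,f$ we have
$$\delta^{ab}+\delta^{bf}+\delta^{fa}=0.$$
Comparing monomials gives three facts:

- $\delta^{ab}$ contains neither $u_{ab}$ nor the monomial $u_au_b$;
- its terms in $u_nu_a$ and $u_a^2$ do not depend on $b$;
- its coefficient of $u_n^2$ has the form $\mu_a-\mu_b$.

Thus $\delta^{ab}=B_a(u_n,u_a)-B_b(u_n,u_b)$, and a 1-form supported on these $r$ edges removes it.

Both modifications affect only squares containing $n$. So they do not affect $\Pi$ or the squares already treated. Each square is modified finitely often, and the process yields the required equivalence.

### Existence

Let $K=\mathbb C$ and fix $m$. Consider the triples $(c,g,B)$ on $\Pi_m$, where $c$ is a conductance on the quarters with all $s_\sigma\ne0$, $g$ is nowhere zero, and $B$ is a 1-form. They form a Zariski open subset $\mathcal A$ of an affine space. By Proposition 6, the image of the morphism
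$$\Phi(c,g,B)=L^c(gu)+dB$$
contains all nondegenerate 2-forms on $\Pi_m$. Hence $\Phi$ is dominant.

The star–triangle map is multidimensionally consistent [3, §2.3]. That is, applying it cube by cube to data on the coordinate planes gives, on each square, a rational function of the data that does not depend on the order of the steps. By reflection symmetry this applies in every orthant of the subdivided box $Q_m$.

At the data of the constant solution (9), all steps are defined and give nonzero values, and $s_\sigma=2(p^{ij}-1/p^{ij})\ne0$ for $\sigma=\sigma^{ij}$. So there is a nonempty Zariski open set $\mathcal A^\circ\subset\mathcal A$ on which $c$ extends to a star–triangle field on $Q_m$.

The set $\Phi(\mathcal A^\circ)$ is dense and, by Chevalley's theorem, constructible. It therefore contains the complement of a hypersurface $Z_m$. Using Proposition 1, and extending $g$ by $1$ and $B$ by $0$, we see that every form on $\Pi_m$ outside $Z_m$ has a nondegenerate consistent extension to $Q_m$.

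Suppose the data on $\Pi$ avoid every $Z_m$. By uniqueness, an extension to $Q_{m+1}$ can be changed, without changing the data, so that it agrees with a given extension to $Q_m$. The union of these extensions is defined on $\mathbb Z^N$.

### Generic systems are not of the form (1)

One coordinate plane of $Q_m$ has $M=4m^2$ squares, $2M+O(m)$ edges and $M+O(m)$ vertices. Its 2-forms make up a space of dimension $10M$.

The 1-forms $B_{vw}=\mu_wu_w^2-\mu_vu_v^2$ have $dB=0$, so the exact 2-forms make up a space of dimension at most $5M+O(m)$. The forms equivalent to (1) therefore depend on at most
$$3M+M+5M+O(m)=9M+O(m)$$
parameters. For large $m$ they lie in a hypersurface. ∎

The same count applies to the Q-net family of [1].

## 6. Proof of Theorem C

**Lemma 7.** *Let $\varphi,\psi$ be pluriharmonic on $\mathbb Z^N$, with $\varphi_v\psi_w-\varphi_w\psi_v\ne0$ on every edge $vw$. Then there is a 1-form $B$ such that $\varphi$ and $\psi$ lie in the kernel of every $(L-dB)_\sigma$.*

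*Proof.* Choose $\pi^\varphi,\pi^\psi$ satisfying (10), and put
$$r(v,w)=\psi_v\pi^\varphi(v,w)-\varphi_v\pi^\psi(v,w),\qquad \omega(v,w)=r(v,w)-r(w,v).$$
The sum of $\omega$ around a square is
$$\sum_{v\in\sigma}\big(\psi_v\,\partial_vL_\sigma(\varphi)-\varphi_v\,\partial_vL_\sigma(\psi)\big),$$
which vanishes because $h^\sigma$ is symmetric. So $\omega(v,w)=f_v-f_w$ for some function $f$.

We may add constants depending only on $v$ to $\pi^\varphi(v,\cdot)$ and $\pi^\psi(v,\cdot)$. Since $(\varphi_v,\psi_v)\ne(0,0)$, we can use this freedom to subtract $f_v$ from $r(v,\cdot)$. Then $\omega=0$.

For an edge $vw$, let $J$ be the unique $2\times2$ matrix with
$$J\begin{pmatrix}\chi_v\\ \chi_w\end{pmatrix}=\begin{pmatrix}\pi^\chi(v,w)\\-\pi^\chi(w,v)\end{pmatrix}\qquad\text{for }\chi=\varphi,\psi .$$
We have $\psi^TJ\varphi-\varphi^TJ\psi=\omega(v,w)=0$, so $J$ is symmetric. Let $B_{vw}$ be the quadratic form with Hessian $J$. Then $B_{wv}=-B_{vw}$ and $\partial_vB_{vw}(\chi)=\pi^\chi(v,w)$. The lemma follows from (10) and (12). ∎

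A pair $\varphi,\psi$ as in Lemma 7 exists by Corollary 4 and (G). This proves part 1.

For part 2, note that a 2-form has the shape (1) exactly when the indicator functions of the even and the odd vertices lie in all its kernels. These functions are then pluriharmonic, and equivalence preserves the supports of pluriharmonic functions. Conversely, functions $\varphi,\psi$ with these supports satisfy the hypothesis of Lemma 7. Apply the lemma, and then rescale by $g=\varphi+\psi$. ∎

## 7. Proof of Theorem D

### Two-point forms

The "if" part is the rank-one formulation of (3).

Conversely, let $L$ be a two-point form with all $S_C$ of rank one. Using (9) with the colours exchanged, take a two-point form $L'$ on the white diagonals with the same property. Then $L+L'$ is nondegenerate and consistent. By Corollary 4 and (G), it has a solution $(\psi,\pi)$ with $\psi$ nowhere zero.

Replacing $\pi(v,\cdot)$ by $0$ at white $v$ gives a solution for $L$. Lemma 5 brings $L$ to the form $c(\sigma)(u_v-u_w)^2$, and the rank-one condition is (3). ∎

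### Three-point forms

**Lemma 8.** *For a consistent three-point form, any values at $n,n+e_i,n+e_j,n+e_k$ are attained by a solution on $\mathbb Z^N$.*

*Proof.* We show that a solution on a box extends by one layer in any direction, with one new value prescribed freely. Starting from the square $\sigma^{ij}(n)$, this proves the lemma.

Consider first a layer in a positive direction $e_k$, over a side $Y$ of the box. Let $v\in Y$. Equations (10) at the base vertices of squares say that $\pi(v,v+e_i)-\partial_vA^i$ has the same value $\lambda_v$ for all $i$ with $v+e_i\in Y$. If there is no such $i$, put $\lambda_v=0$. Set
$$\pi(v,v')=\lambda_v+\partial_vA^k(u_v,u_{v'}),$$
an invertible affine function of $u_{v'}$. For $w=v+e_i$, the first equation in (11) now holds identically. The second is an affine bijection between $u_{v'}$ and $u_{w'}$.

In the cube over a square $\sigma^{ij}\subset Y$, start with any $u_k$ and use these bijections to find $u_{ik}$ and $u_{jk}$. By (O), the corner equations at $u_i$ and $u_j$ hold. They are independent, since the first contains $u_{ik}$ but not $u_{jk}$, and the second contains $u_{jk}$ but not $u_{ik}$. So all corner equations of the cube hold. By (O) at $u_{ij}$, the two ways of computing $u_{ijk}$ agree. The extension is completed as in Lemma 3.

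For negative directions, regard the $A^i$ as a 1-form $A$. Then
$$(L-dA)^{ij}=A^i(u_j,u_{ij})-A^j(u_i,u_{ij})+\Lambda^{ij}(u_i,u_j)$$
is a three-point form on the lattice reflected by $n\mapsto-n$. By (12), its solutions correspond to those of $L$, so the first case applies. ∎

Place the variable $u(n)$ at the point $\hat n+e_0$ of level 1. Then $u(n+e_i)$ sits at $\hat n+e_i$. For $m$ of level 0 and distinct indices $\alpha,\beta,\gamma$, put
$$T^{\alpha\beta\gamma}(m)=\sum_{\rm cyc}p^{\alpha\beta}(m)(u_{m+e_\alpha}-u_{m+e_\beta})^2,\qquad \Theta^{\alpha\beta\gamma}(m)=\sum_{\rm cyc}p^{\alpha\beta}(m)p^{\beta\gamma}(m).$$
The form (7) is $T^{0ij}(\hat n)$.

Let $L$ be a consistent three-point form. Given a nowhere vanishing solution $\psi$, Lemma 5 brings $L$ to the shape (7), with $p$ nonzero on level 0. Each $\Theta$ is then the product of the three values of $\psi$ on the corresponding triangle and a nonzero linear form in these values. By Lemma 8 and (G), we can choose $\psi$ nowhere zero and with all $\Theta\ne0$.

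It remains to prove the following: if all $p$ and $\Theta$ on level 0 are nonzero, then (7) is consistent exactly when $p$ extends to level 1 as a solution of (4). For $x$ of level 1 put
$$q^{\alpha\beta\gamma}(x)=\frac{\Theta^{\alpha\beta\gamma}}{p^{\alpha\beta}}(x-e_\gamma).$$
Equation (4) says $p^{\alpha\beta}(x)=-1/q^{\alpha\beta\gamma}(x)$. So the extension exists if and only if, for all $x$ and all distinct indices,
$$q^{\alpha\beta\gamma}(x)=q^{\alpha\beta\delta}(x).\tag{14}$$
It suffices to impose (14) when $0\in\{\alpha,\beta,\gamma,\delta\}$, since otherwise both sides can be compared with $q^{\alpha\beta0}(x)$.

For the cube at $n$ in directions $i,j,k$, put $y=\hat n-e_0$. Then
$$S_C=T^{0ij}(y+e_k)-T^{0ik}(y+e_j)+T^{0jk}(y+e_i)-T^{ijk}(y+e_0),$$
which is alternating in $0,i,j,k$. Its variables sit at the six vertices $x=y+e_\gamma+e_\delta$ of an octahedron, where $\{\alpha,\beta,\gamma,\delta\}=\{0,i,j,k\}$. The four triangles cover each edge of the octahedron once.

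Each $T^{\alpha\beta\gamma}(m)$ has the form (8), with star conductance $q^{\alpha\beta\gamma}(m+e_\gamma)$ at $m+e_\gamma$ and cyclically. The sum of these conductances is $\Theta^2/(p^{\alpha\beta}p^{\beta\gamma}p^{\gamma\alpha})\neq0$. Hence
$$S_C=\sum_xD_xu_x^2-\sum_{r=1}^4\kappa_r\ell_r(u)^2,\qquad D_x=\pm\big(q^{\alpha\beta\gamma}(x)-q^{\alpha\beta\delta}(x)\big).$$
Here $\kappa_r\ne0$, and $\ell_r$ is a linear form on the $r$-th triangle whose coefficients are nonzero and sum to 1. We show that $\operatorname{rank}S_C\le2$ if and only if all $D_x$ vanish.

The two triangles at $x$ are $(x,w,z)$ and $(x,\bar w,\bar z)$, where bars denote opposite vertices of the octahedron. Since $S_{w\bar w}=S_{z\bar z}=0$, the minor with rows $x,w,\bar z$ and columns $x,z,\bar w$ equals
$$S_{wz}S_{\bar w\bar z}\left(S_{xx}-\frac{S_{xw}S_{xz}}{S_{wz}}-\frac{S_{x\bar w}S_{x\bar z}}{S_{\bar w\bar z}}\right)=S_{wz}S_{\bar w\bar z}\,D_x .$$
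So rank at most 2 forces $D_x=0$.

Conversely, suppose all $D_x=0$. Constants lie in the kernel of $S_C$, so $\sum\kappa_r\ell_r=0$, and hence $\sum\kappa_r=0$. Therefore
$$S_C=-\sum_{r=1}^3\kappa_r(\ell_r-\ell_4)^2,\qquad \sum_{r=1}^3\kappa_r(\ell_r-\ell_4)=0,$$
and the rank is at most 2.

As $C$ varies, the equations $D_x=0$ are exactly the equations (14) with $0\in\{\alpha,\beta,\gamma,\delta\}$. This proves Theorem D. ∎

The three-point family of [1] is the case $p^{0i}\equiv1$ of (7).
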